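\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\pc}{^{\mathrm{pc}}}
\newcommand{\sn}{_{\mathrm{sn}}}
\newcommand{\nor}{_{\mathrm{nor}}}
\newcommand{\tor}{_{\mathrm{tor}}}
\newcommand{\on}[1]{\langle #1\rangle}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}

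\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{app}[equation]{Application}
\newtheorem{construct}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{subrem}{Remark}[equation]

\begin{document}
\title{Gersten's Conjecture, duality and singular monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quotients of finitely generated cancellative monoids by
ideals satisfy Gersten's Conjecture for $K'$-theory. We also prove a duality
theorem, which gives the homotopy type of $K'$ for every finitely generated,
torsion-free, partially cancellative monoid and every toric monoid scheme.
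\end{abstract}
\maketitle

The $K$-theory of coherent sheaves has two analogues for a monoid scheme $S$.
The spectrum $G(S)$ is built from all finitely generated sheaves of monoid
sets, and the spectrum $K'(S)$ of Haesemeyer and Weibel \cite{HW} is built
from the partially cancellative (pc) ones. Coley and Weibel constructed
coniveau spectral sequences for both. They proved Gersten's Conjecture for the
0-smooth monoids $\G_+\wedge\N^m$ \cite[7.2]{CW}, so that
$E_2^{p,q}=H^p(S,\cK'_{-q})$ for 0-smooth $S$, and they noted that the class
group of a normal monoid obstructs the conjecture. Since then, Haesemeyer and
Weibel \cite{HW2} have identified $K'(S)$ with a sheafified $K$-theory
$K^{\mathrm{zar}}(S)$ when $S$ is smooth, and computed it when $S$ is smooth,
proper and toric. Sarazola, Shapiro and Zakharevich \cite{SSZ} have computed
the $G$-theory of finite monoids.

This paper treats the singular case. From the unit groups of the stalks of $S$
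we write down a bounded complex $I(S)$ of finitely generated free abelian
groups. Let $A$ be the quotient of a finitely generated cancellative monoid by
any ideal; torsion is allowed. We show in Theorem \ref{thm:main} that
\[
\text{Gersten's Conjecture holds for }K'(A)
\iff H^p(I(A))=0\text{ for }p>0.
\]
Thus a statement about infinitely many stable homotopy groups is decided by
finitely many integer matrices. Imposed on the stalks of $S$, the condition is
necessary and sufficient for the formula $E_2^{p,q}=H^p(-,\cK'_{-q})$ to hold
on all open sets. We solve it for two classes of monoids. A cancellative
monoid satisfies Gersten's Conjecture exactly when its seminormalization is
0-smooth. A quotient of a 0-smooth monoid by an ideal does so exactly when its
simplicial complex is sequentially Cohen--Macaulay over $\Z$. The second
answer is also valid for $G$-theory, and so is the first in the absence of
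torsion.

Our main tool is the action of the units on $K'$-theory. It also gives a
description of $K'$ which does not depend on Gersten's Conjecture. For a
torsion-free pc monoid scheme $S$, Theorem \ref{thm:duality} says that $K'(S)$
is the Spanier--Whitehead dual of $K^{\mathrm{zar}}(S)$ if $S$ is proper, and
a shift of the dual of $K^{\mathrm{zar}}$ with supports at the closed point if
$S$ is affine. For the toric monoid scheme $X$ of an arbitrary fan in $\R^n$
we obtain
\[
K'_i(X)\cong\pi_c^{\,n-i}(\bL),
\]
the compactly supported stable cohomotopy of an explicit polyhedron $\bL$.

Sections \ref{sec:units} and \ref{sec:K} define $I(S)$ and the action of
units, and Section \ref{sec:complex} computes the differential of the Gersten
complex modulo torsion. The criterion is proved in Section
\ref{sec:criterion}, and applied in Sections \ref{sec:classes} and
\ref{sec:G}. Section \ref{sec:duality} states the duality theorem and its
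consequences; the proofs are deferred to Section \ref{sec:proof}. We rely on
the localization theorems of \cite{HW} and \cite{CW}, but not on
\cite[7.2]{CW}.

\section{Monoid schemes and their units}\label{sec:units}

All monoids are commutative, pointed, nonzero and finitely generated, and all
monoid schemes $(S,\cA)$ are of finite type. We write $\N^m$ for the free
pointed monoid on $x_1,\dots,x_m$, and $\G_+$ for an abelian group $\G$ with a
zero adjoined. A monoid $A$ is \emph{pc} if $ac=bc\ne0$ forces $a=b$, and an
$A$--set is \emph{pc} if $ay=by\ne0$ forces $a=b$. Throughout, $S$ has pc
stalks. When $S=\MSpec(A)$ we often write $A$ in place of $S$.

Order the finite set $S$ by setting $s\le t$ if $s$ is in the closure of $t$.
The smallest open set containing $s$ is $U_s=\{t:t\ge s\}=\MSpec(\cA_s)$, and
the height $\hgt(s)$ is the length of the longest chain in $U_s$. Let $\G_s$
be the group of units of $\cA_s$. We write $T_s$ for its torsion subgroup,
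$M_s$ for $\G_s/T_s$, and $r_s$ for its rank. We call $S$
\emph{torsion-free} if every $T_s$ is trivial.

If $s\le t$, then $t$ is a prime ideal $\fp_t$ of $\cA_s$, and
\[ B_{ts}=\cA_s/\fp_t \]
is a cancellative monoid with units $\G_s$ and group completion $\G_t$. In
particular $\G_s\subseteq\G_t$. The nonzero elements of $B_{ts}$ span a
polyhedral cone in $\G_t\otimes\R$. The complements of the prime ideals are
the preimages of the faces of this cone, and the face belonging to a point $u$
spans $\G_u\otimes\R$; see \cite[I.2.3]{Ogus}. So if $s<t$, the open interval
$(s,t)$ is the face poset of the boundary of a polytope, and its nerve is a
sphere of dimension $r_t-r_s-2$.

We say that $t$ \emph{covers} $s$ if $s<t$ and $(s,t)$ is empty. Then
$r_t=r_s+1$, and there is a unique surjection $v_{ts}\colon\G_t\to\Z$ which is
zero on $\G_s$ and positive on the other nonzero elements of $B_{ts}$. Put
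$e_{ts}=[\ker v_{ts}:\G_s]$; this is the order of the torsion subgroup of
$\G_t/\G_s$. On the exterior algebra $\Lambda^*M_t$, define
\[
\delta_{ts}(m_1\wedge\dots\wedge m_k)=e_{ts}\sum_i(-1)^{i-1}v_{ts}(m_i)\,
m_1\wedge\dots\wedge\widehat{m_i}\wedge\dots\wedge m_k .
\]

\begin{lem}\label{lem:delta}
The map $\delta_{ts}$ sends $\Lambda^kM_t$ into
$[T_t:T_s]\cdot\Lambda^{k-1}M_s$, and onto this group when $k=r_t$.
\end{lem}

\begin{proof}
Let $L$ be the kernel of $v_{ts}$ on $M_t$, and put $f=[L:M_s]$, so that
$e_{ts}=f\,[T_t:T_s]$. Contraction with $v_{ts}$ maps $\Lambda^kM_t$ onto
$\Lambda^{k-1}L$. Choose a basis $\{l_i\}$ of $L$ and positive integers $f_i$
such that $\{f_il_i\}$ is a basis of $M_s$. As $f=\prod f_i$, we have
$f\Lambda^{k-1}L\subseteq\Lambda^{k-1}M_s$, with equality for $k-1=r_s$.
\end{proof}

\begin{defn}\label{def:Ishida}
The \emph{Ishida complex} $I(S)$ has
$I^p=\bigoplus_{\hgt(s)=p}\Lambda^*M_s$. Its differential is the sum of the
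$\delta_{ts}$ over the pairs $s<t$ with $\hgt(s)=\hgt(t)+1$. A subscript $n$
will indicate exterior degree $n$.
\end{defn}

Proposition \ref{prop:boundary} will show that this is a complex. For a toric
monoid scheme all $e_{ts}$ equal $1$, and $I(S)$ is the complex which Ishida
attached to a fan \cite[3.2]{Oda}. In that setting it is known to compute Chow
groups \cite{FS} and, for smooth fans, Borel--Moore homology \cite{Franz}.

\begin{defn}\label{def:untwisted}
We call $S$ \emph{untwisted} if the groups $T_s$ can be embedded in a single
abelian group, compatibly with the inclusions $T_s\subseteq T_t$.
\end{defn}

A torsion-free $S$ is untwisted. So is the quotient of a cancellative monoid
$\tA$ by an ideal, because every $\G_s$ lies in the group completion of $\tA$.
Thus all monoids which are partially cancellative in the sense of
\cite[1.3]{CHWW} are untwisted.

\section{The action of units on $K'$-theory}\label{sec:K}

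Let $\cM(S)$ be the category of quasi-coherent sheaves of finitely generated
$\cA$--sets, and $\cM\pc(S)$ the subcategory of sheaves with pc stalks. Their
$K$-theory spectra, for the sequences $X\rightarrowtail Y\twoheadrightarrow
Y/X$, are $G(S)$ and $K'(S)$. The next result is \cite[5.3]{HW} for $K'$ and
\cite[4.6]{CW} for $G$.

\begin{thm}\label{thm:loc}
If $Z$ is the closed subscheme of $S$ defined by a quasi-coherent sheaf of
ideals, and $U=S\setminus Z$, then $K'(Z)\to K'(S)\to K'(U)$ and
$G(Z)\to G(S)\to G(U)$ are fibration sequences of spectra.
\end{thm}

By d\'evissage \cite[3.2]{HW}, the first term is the $K$-theory of the sheaves
which vanish on $U$. Hence it depends only on the closed set $Z$, and the
sequences are natural for exact functors compatible with restriction to $U$.
We give locally closed subsets their reduced structure.

For an abelian group $\G$, let $\bS[B\G]$ denote the commutative ring spectrum
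$\Sigma^\infty B\G_+$, and let $\Pi(\G)$ be its graded homotopy ring.

\begin{construct}\label{con:action}
Model $K'(U)$ by the space $|iS_\bullet\cM\pc(U)|\simeq BQ\cM\pc(U)$, delooped
by Segal's machine using $\vee$. An element $\gamma$ of $\G=\cA(U)^\times$
acts on every sheaf by an automorphism, which commutes with all morphisms and
with wedges. So the rule $(\gamma,f)\mapsto\gamma f$ is a strict action of the
one-object groupoid $\G$ on each of the groupoids from which $K'(U)$ is built.
This makes $K'(U)$ a module over $\bS[B\G]$. The action commutes with
restriction to open sets and preserves supports. Therefore the localization
sequences of $U$ are sequences of $\bS[B\G]$-modules.
\end{construct}

The pc $\G_+$--sets are the free ones, and every $\G_+$--set is a wedge of
orbits. By the Barratt--Priddy--Quillen theorem (see \cite[2.4.1]{CW}),
\begin{equation}\label{eq:BPQ}
K'(\G_+)\simeq\bS[B\G],\qquad
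G(\G_+)\simeq\bigvee\nolimits_{H\le\G}K'((\G/H)_+).
\end{equation}
The first equivalence is induced by the inclusion of the automorphism group of
the object $\G_+$. So it is an equivalence of $\bS[B\G]$-modules.

An element $\gamma$ of $\G=\pi_1B\G$ gives a class $[\gamma]$ in the summand
$\pi_1^s(B\G)$ of $\Pi_1(\G)$.

\begin{lem}\label{lem:Pi}
Let $\G$ be a finitely generated abelian group with torsion subgroup $T$, and
put $M=\G/T$. Then $\Pi(\G)$ is a free graded $\Pi(T)$-module, its torsion
subgroup is $\Pi(\G)\cdot\Pi_{>0}(T)$, and the Hurewicz map identifies the
quotient ring with $H_*(BM)=\Lambda^*M$.
\end{lem}

\begin{proof}
Choose a basis $\gamma_1,\dots,\gamma_r$ of a complement of $T$. Then
$\bS[B\G]$ is $\bS[BT]\wedge(\bS\vee\Sigma\bS)^{\wedge r}$, so the products
$[\gamma_{i_1}]\cdots[\gamma_{i_k}]$ with $i_1<\dots<i_k$ are a
$\Pi(T)$-basis. They map to a basis of $\Lambda^*M$. Finally, $\Pi_0(T)=\Z$
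and $\Pi_n(T)$ is finite for $n>0$.
\end{proof}

\section{The Gersten complex}\label{sec:complex}

The points of height at least $p$ form a closed set $Z^p$, and
$Z^p\setminus Z^{p+1}$ is the disjoint union of the $\MSpec((\G_s)_+)$ with
$\hgt(s)=p$. The spectral sequence of the finite filtration by the $K'(Z^p)$
is the coniveau spectral sequence \cite[(5.2)]{CW}:
\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus\nolimits_{\hgt(s)=p}\Pi_{-p-q}(\G_s)
\ \Rightarrow\ K'_{-p-q}(S).
\end{equation}
The \emph{Gersten complex} $C(S)$ is its $E_1$ page. Thus
$C^p=\bigoplus_{\hgt(s)=p}\Pi(\G_s)$, and $C^p_n=E_1^{p,-p-n}$. We say that
\emph{Gersten's Conjecture holds for} $K'(A)$ if
\begin{equation}\label{eq:Gersten}
0\to K'_n(A)\to C^0_n(A)\to C^1_{n-1}(A)\to C^2_{n-2}(A)\to\cdots
\end{equation}
is exact for every $n$. As \eqref{eq:ss} converges, this is equivalent to the
vanishing of $H^p(C(A))$ for all $p>0$. The complex $C_G(S)$, and the
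conjecture for $G(A)$, are defined in the same way.

If $t$ covers $s$, then $\MSpec(B_{ts})=\{s,t\}$, and its localization
sequence has a boundary map
\[ \partial_{ts}\colon\Pi_n(\G_t)\to\Pi_{n-1}(\G_s). \]
Suppose that $\hgt(s)=\hgt(t)+1$. By naturality for closed and open
immersions, the component of the differential of $C(S)$ from $t$ to $s$ may be
computed on $\overline{\{t\}}\cap U_s$. So it is $\partial_{ts}$ if $s<t$, and
zero otherwise. The same applies to $C_G(S)$.

The next result extends the computation of the divisor map of a normal monoid
scheme in \cite[5.4, 6.2]{CW} to all degrees and all pc monoids.

\begin{prop}\label{prop:boundary}
There is a sign $\epsilon$, independent of $S$, such that $\partial_{ts}$
induces $\epsilon\,\delta_{ts}$ modulo torsion whenever $t$ covers $s$. Hence
there is an exact sequence of complexes
\[ 0\to C(S)\tor\to C(S)\to I(S)\to0 . \]
\end{prop}

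\begin{proof}
Put $B=B_{ts}$ and choose a nonzero nonunit $a\in B$. Both maps
$\Lambda^*M_t\to\Lambda^*M_s$ are linear for right multiplication by
$\Lambda^*M_s$; for $\partial_{ts}$ this is Construction \ref{con:action}.
Both kill $1$. The target is torsion-free, and the source is rationally
generated as a module by $1$ and $a$. So it suffices to show that
$\partial_{ts}[a]=\epsilon\,e_{ts}v_{ts}(a)$ in $\Pi_0(\G_s)=\Z$.

First let $B=\N$, with generator $a=x$. In $K'_0(\N)$ we have
$[\N/x\N]=[\N]-[x\N]=0$, so the boundary map $\Pi_1(\Z)\to\Z$ is onto. As
$[x]$ generates $\Pi_1(\Z)$ modulo torsion, it maps to $\pm1$. This defines
$\epsilon$.

In general $B[1/a]=(\G_t)_+$, while $v_{ts}\ge0$ on $B\setminus\{0\}$ and
$v_{ts}(a)>0$. So each coset of $a^\Z$ in $\G_t$ meets $B$ in a set
$\{q,qa,qa^2,\dots\}$, and $Q=B\setminus aB$ is a set of coset
representatives. Thus $B$ is a free $\N$--set on $Q$, via $x\mapsto a$, and
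$X\mapsto B\wedge_\N X=\bigvee_QX$ is an exact functor. The action is given by
$b(q,y)=(q',x^iy)$, where $bq=q'a^i$. If $X$ is pc and this element is
nonzero, then it determines $q'$ and $i$, and hence $b$. So the functor
preserves pc sets.

We obtain a map from the localization sequence of $\N$ to that of $B$. It
sends $[x]$ to $[a]$ and $[\N/x\N]$ to $[B/aB]$, so
$\partial_{ts}[a]=\epsilon\,[B/aB]$. Under d\'evissage, $[B/aB]$ is the number
of $\G_s$-orbits in $Q$. This number is
$[\G_t:\G_s\times a^\Z]=e_{ts}v_{ts}(a)$.

The last assertion follows from Lemma \ref{lem:Pi}, after multiplying the
Hurewicz map on $C^p$ by $\epsilon^p$.
\end{proof}

\section{A criterion for Gersten's Conjecture}\label{sec:criterion}

The complex $C(S)\tor$ involves all the stable stems. Nevertheless, $I(S)$
controls its exactness.

\begin{lem}\label{lem:torsion}
Let $S$ be untwisted. If $H^p(I(S))=0$ for all $p\ge c$, then
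$H^p(C(S)\tor)=0$ for all $p\ge c$.
\end{lem}

\begin{proof}
Call a complex \emph{good} if its cohomology vanishes in degrees $\ge c$.
Extensions and summands of good complexes are good. Fix a prime $\ell$; we
must show that the $\ell$-primary torsion of $C=C(S)$ is good. The complex
$I=I(S)$ is torsion-free and good, so $I/\ell$ is good.

Embed the $T_s$ in a group $T$ as in Definition \ref{def:untwisted}, and let
$P_s\subseteq T$ be the Sylow $\ell$-subgroup of $T_s$. If $s<t$ then
$P_s\subseteq P_t$. So bounding the order of $P_s$ gives finite, termwise
split filtrations of $C$ and $I$ by subcomplexes. The associated graded
complexes are $\bigoplus_PC_P$ and $\bigoplus_PI_P$, where the subscript $P$
means that we keep only the points with $P_s=P$. It suffices to show that the
$\ell$-primary torsion of each $C_P$ is good.

If $t$ covers $s$ and $P_s\ne P_t$, then $\ell$ divides $[T_t:T_s]$, and
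$\delta_{ts}$ is zero modulo $\ell$ by Lemma \ref{lem:delta}. Therefore
\[ I/\ell=\bigoplus\nolimits_PI_P/\ell \]
as complexes, and each $I_P/\ell$ is good. Using a composition series, we see
that $I_P\otimes V$ is good for every finite abelian $\ell$-group $V$.

Put $R=\Pi(P)_{(\ell)}$ and $F=(C_P)_{(\ell)}$. If $P_s=P$, then $R$ maps
isomorphically to $\Pi(T_s)_{(\ell)}$. By Lemma \ref{lem:Pi}, the terms of $F$
are free graded $R$-modules and the torsion of $F$ is $F\cdot R_{\ge1}$. The
differential is $R$-linear, because $\partial_{ts}$ is $\Pi(\G_s)$-linear and
the embeddings $P\subseteq\G_s$ are compatible. By Proposition
\ref{prop:boundary}, $F/F R_{\ge1}\cong(I_P)_{(\ell)}$. Hence
\[ FR_{\ge n}/FR_{\ge n+1}\cong I_P\otimes R_n . \]
For $n\ge1$ the group $R_n$ is a finite $\ell$-group, so this complex is good.
The filtration is finite on each row of the $E_1$ page, so $FR_{\ge1}$ is
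good.
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be an untwisted pc monoid scheme, and let $c\ge0$. In the spectral
sequence \eqref{eq:ss}, the columns $E_2^{p,*}$ vanish for all $p\ge c$ if and
only if $H^p(I(S))=0$ for all $p\ge c$.

In particular, if $A$ is an untwisted pc monoid, then Gersten's Conjecture
holds for $K'(A)$ if and only if $H^p(I(A))=0$ for all $p>0$.
\end{thm}

\begin{proof}
Proposition \ref{prop:boundary} gives exact sequences
\[ H^p(C\tor)\to H^p(C)\to H^p(I)\to H^{p+1}(C\tor). \]
If $H^p(I)=0$ for $p\ge c$, then $H^p(C)=0$ for $p\ge c$ by Lemma
\ref{lem:torsion}. Otherwise, let $p\ge c$ be maximal with $H^p(I)\ne0$. The
same lemma, applied with $p+1$ in place of $c$, gives $H^{p+1}(C\tor)=0$. So
$H^p(C)$ maps onto $H^p(I)$ and is nonzero.
\end{proof}

\begin{subrem}
Without the hypothesis that $S$ is untwisted, the groups $R_n$ in Lemma
\ref{lem:torsion} form local systems which need not be constant. We do not
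have a criterion in that case.
\end{subrem}

Let $\cK'_n$ be the sheaf associated to $U\mapsto K'_n(U)$.

\begin{cor}\label{cor:sheaf}
If the stalks of $S$ are untwisted, the following are equivalent.
\begin{enumerate}
\item[(a)] $H^p(I(\cA_s))=0$ for all $s\in S$ and $p>0$.
\item[(b)] For every $n$, the sheaves $U\mapsto C^p_{n-p}(U)$ form a flasque
resolution of $\cK'_n$.
\item[(c)] $E_2^{p,q}(U)\cong H^p(U,\cK'_{-q})$ for all $p,q$ and all open
$U\subseteq S$.
\end{enumerate}
\end{cor}

\begin{proof}
The sheaves in (b) are sums of skyscraper sheaves, so they are flasque. The
stalk of a presheaf at $s$ is its value on $U_s$. So the stalk of the sequence
in (b) is \eqref{eq:Gersten} for $\cA_s$, and (a) implies (b) by Theorem
\ref{thm:main}. Taking sections over $U$ shows that (b) implies (c). Sheaves
on $U_s$ have no higher cohomology, so (c) implies (a) by Theorem
\ref{thm:main} again.
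\end{proof}

\begin{ex}
The criterion cannot be checked one irreducible component at a time. Let $A$
be generated by $x,y,z,w$, subject to $xy=z^2$ and $xw=zw=0$. Its components
are the quadric cone $A/wA$ and the plane with coordinates $y,w$; they meet in
the $y$-axis. The cone has class group $\Z/2$, so Gersten's Conjecture fails
for it \cite[6.3]{CW}.

Two rows of $I(A)$ reach positive degrees. One is $\Z^2\oplus\Z^2\to\Z^3$,
with target indexed by the $x$-, $y$- and $w$-axes. It is onto, because the
plane supplies the last two coordinates and the valuation of the cone along
the $x$-axis is onto. The other is $\Z^2\to\Z^3\to\Z$. By Lemma
\ref{lem:delta} it is, up to signs, the augmented chain complex of a path with
two edges, so it is exact. Hence the conjecture holds for $K'(A)$.
\end{ex}

\section{Monomial and cancellative monoids}\label{sec:classes}

Let $\tA$ be a cancellative monoid with group completion $\G$. Its
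\emph{normalization} $\tA\nor$ consists of $0$ and the $\gamma\in\G$ with
$\gamma^n\in\tA$ for some $n>0$. Its \emph{seminormalization} $\tA\sn$
consists of $0$ and the $\gamma$ with $\gamma^n\in\tA$ for all large $n$. The
three monoids span the same cone, so they have the same poset of primes. Since
$\gamma=\gamma^{n+1}/\gamma^n$, the monoids $\tA$ and $\tA\sn$ also have the
same groups $\G_s$, and hence the same $v_{ts}$ and $e_{ts}$.

\begin{defn}\label{def:monomial}
A monoid $A$ is \emph{monomial} if it is the quotient by an ideal of a
cancellative monoid $\tA$ such that $\tA\sn=(\G_0)_+\wedge\N^m$ is 0-smooth.
The points of $\MSpec(\tA)$ are then the subsets $F$ of $\{1,\dots,m\}$, with
$\G_F=\G_0\times\Z^F$. Those in the closed set $\MSpec(A)$ form a simplicial
complex $\Delta(A)$.
\end{defn}

For a simplicial complex $L$ and $k\ge-1$, let $L^{\on k}$ be the subcomplex
generated by the faces of dimension $\ge k$. We use augmented integral chains.
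If $k>\dim L$ then $L^{\on k}$ has no faces, not even the empty one, and its
chain complex is zero. A complex $\Delta$ is \emph{sequentially
Cohen--Macaulay over} $\Z$ if
\[
\widetilde H_j\bigl((\lk W)^{\on k}\bigr)=0
\quad\text{for all }j<k\text{ and all }W\in\Delta,
\]
including $W=\emptyset$. The notion is due to Stanley \cite[III.2]{Stanley},
and this form of it is the one in \cite{BWW}. For pure complexes it is
Reisner's criterion for the Cohen--Macaulay property. All shellable complexes
satisfy it.

\begin{thm}\label{thm:monomial}
If $A$ is monomial, Gersten's Conjecture holds for $K'(A)$ if and only if
$\Delta(A)$ is sequentially Cohen--Macaulay over $\Z$.
\end{thm}

\begin{proof}
We split $I(A)$ into chain complexes of links, in the manner of Hochster's
formula for local cohomology \cite[II.4]{Stanley}. Let $M_0$ be $\G_0$ modulo
torsion. Then $I(A)$ is a free right $\Lambda^*M_0$-module with one basis
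element $(F,E)$ for each $E\subseteq F\in\Delta(A)$, namely the product
$\bigwedge_{i\in E}x_i$ in $\Lambda^*M_F$. For $i\in F$ we have $e_{F,F-i}=1$,
and $v_{F,F-i}$ is the exponent of $x_i$. So $\delta_{F,F-i}$ sends $(F,E)$ to
$(F-i,E-i)$, with the usual simplicial sign, if $i\in E$; otherwise it gives
$0$. In particular the differential preserves $W=F\setminus E$.

Fix $W$, so that $E$ ranges over $L=\lk W$. Let $k$ be the largest dimension
of a face of $L$ containing $E$; equivalently, $E$ is in $L^{\on k}$ but not
in $L^{\on{k+1}}$. Then $\hgt(F)=k-\dim E$. Hence $\delta_{F,F-i}$ occurs in
the differential exactly when $E$ and $E-i$ have the same $k$. It follows that
\begin{equation}\label{eq:Hochster}
H^p(I(A))\cong\bigoplus_{W\in\Delta(A)}\ \bigoplus_{k\ge-1}
H_{k-p}\bigl((\lk W)^{\on k},(\lk W)^{\on{k+1}}\bigr)\otimes\Lambda^*M_0 .
\end{equation}
By Theorem \ref{thm:main}, the conjecture holds if and only if
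$H_j(L^{\on k},L^{\on{k+1}})=0$ for all links $L$ and all $j<k$. Consider the
exact sequences
\[
\widetilde H_j(L^{\on{k+1}})\to\widetilde H_j(L^{\on k})\to
H_j(L^{\on k},L^{\on{k+1}})\to\widetilde H_{j-1}(L^{\on{k+1}}).
\]
They show that the condition holds if $\Delta(A)$ is sequentially
Cohen--Macaulay. The converse follows from them by descending induction on
$k$.
\end{proof}

\begin{thm}\label{thm:cancellative}
For a cancellative monoid $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] Gersten's Conjecture holds for $K'(A)$.
\item[(b)] The groups $E_2^{p,-p}$ vanish for all $p>0$.
\item[(c)] The seminormalization $A\sn$ is 0-smooth.
\end{enumerate}
\end{thm}

\begin{proof}
If (c) holds, then $A$ is monomial and $\Delta(A)$ is a simplex, so (a) holds
by Theorem \ref{thm:monomial}. Condition (b) is part of (a). Now assume (b),
and let $\G$ be the group completion of $A$. By Proposition
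\ref{prop:boundary}, $E_2^{p,-p}$ is the cokernel of the map
\[
\bigoplus\nolimits_{\hgt(t)=p-1}M_t\to\bigoplus\nolimits_{\hgt(s)=p}\Z
\]
whose components are $e_{ts}v_{ts}$ for $s<t$.

We claim that each $\G/\G_s$ is torsion-free, and argue by induction on
$p=\hgt(s)$. For $p=0$ the group is trivial. Let $p>0$, and let $e$ be the
order of the torsion subgroup of $\G/\G_s$. If $t$ covers $s$, then $\G/\G_t$
is torsion-free, so that subgroup lies in $\G_t/\G_s$ and $e_{ts}=e$. Hence
the coordinate at $s$ maps $E_2^{p,-p}$ onto $\Z/e$, and $e=1$.

The case $p=1$ now says that the valuations at the $m$ points of height one
define a surjection $v\colon\G\to\Z^m$. The cone of $A$ is cut out by the
inequalities $v_i\ge0$. Thus $A\nor\cong(\ker v)_+\wedge\N^m$ is 0-smooth.

It remains to show that $A\nor\subseteq A\sn$. Let $\gamma\in A\nor$ be
nonzero, let $s$ be the point whose face contains $\gamma$ in its relative
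interior, and put $F=A\setminus\fp_s$. Some power $\gamma^k$ is in $F$, so
$\gamma\in\G_s$ by the claim. As $\gamma^k$ lies in no proper face of $F$,
inverting it in $F$ gives the whole group $\G_s$. So for all large $N$ we have
$\gamma^{i+kN}\in F$ for $0\le i<k$. Hence $\gamma\in A\sn$.
\end{proof}

\begin{subrem}
Condition (b) is not sufficient without cancellation. By
\eqref{eq:Hochster} it holds for every monomial monoid, including those for
which $\Delta(A)$ is a pair of disjoint edges or a real projective plane.
Gersten's Conjecture fails for both.
\end{subrem}

\section{Gersten's Conjecture for $G$-theory}\label{sec:G}

By \eqref{eq:BPQ}, the complex $C_G(S)$ has a summand $\Pi(\G_t/H)$ for each
point $t$ and each subgroup $H$ of $\G_t$. Suppose that $t$ covers $s$. Put
$B=B_{ts}$, and let $B_H$ be the image of $B$ in $(\G_t/H)_+$.

\begin{lem}\label{lem:G}
If $v_{ts}(H)\ne0$, the $G$-theory boundary map of $B$ vanishes on the summand
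indexed by $H$. If $v_{ts}(H)=0$, it maps this summand to the one indexed by
$H\cap\G_s$, by the $K'$-theory boundary map of $B_H$.
\end{lem}

\begin{proof}
Restriction of scalars is an exact functor $\cM\pc(B_H)\to\cM(B)$, and it
commutes with inverting a nonzero nonunit of $B$. If $v_{ts}(H)\ne0$, the cone
spanned by $B_H$ is a vector space, so $B_H=(\G_t/H)_+$. The summand then
lifts to $G(B)$, and the boundary map kills it. If $v_{ts}(H)=0$, then
$v_{ts}$ descends to $\G_t/H$. So $B_H$ has two primes, and its group of units
is $\G_s/(H\cap\G_s)$. The functor induces a map of localization sequences,
which at each of the two points is the inclusion of the stated summand.
\end{proof}

\begin{thm}\label{thm:G}
Suppose that $A$ is monomial, or that $A$ is cancellative and torsion-free.
Then Gersten's Conjecture holds for $G(A)$ if and only if it holds for
$K'(A)$.
\end{thm}

\begin{proof}
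Let $A$ be monomial, with the notation of Definition \ref{def:monomial}. For a
subgroup $H$ of $\G_0\times\Z^m$, let $W=W(H)$ be the set of coordinates of
$\Z^m$ which are not identically zero on $H$. Then $H\subseteq\G_F$ if and
only if $W\subseteq F$. If $W\in\Delta(A)$, then $H$ is a group of units of
the localization $A_W$, and we can form the monoid of orbits $A_W/H$. It is a
quotient by an ideal of the cancellative monoid $\tA_W/H$, whose
seminormalization is $(\G_W/H)_+\wedge\N^{m-|W|}$. So $A_W/H$ is monomial,
with simplicial complex $\lk W$.

By Lemma \ref{lem:G}, the differential of $C_G(A)$ preserves $H$, and
\[ C_G(A)=\bigoplus\nolimits_{H:\,W(H)\in\Delta(A)}C(A_{W(H)}/H). \]
The trivial subgroup contributes $C(A)$. Links in a sequentially
Cohen--Macaulay complex are again sequentially Cohen--Macaulay, so the
assertion follows from Theorem \ref{thm:monomial}.

Now let $A$ be cancellative and torsion-free. If the conjecture holds for
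$K'(A)$, then $A$ is monomial by Theorem \ref{thm:cancellative}, and the first
case applies. For the converse, note that if $H\ne1$ and $v_{ts}(H)=0$, then
$H\cap\G_s$ has finite index in the infinite group $H$, so it is nontrivial.
By Lemma \ref{lem:G}, $C(A)$ is a direct summand of $C_G(A)$.
\end{proof}

\begin{ex}
With torsion the two conjectures can differ. Let $A$ be generated by $x,y$
with $x^2=y^2$. It is cancellative with two primes $s<t$, where $\G_s=1$ and
$\G_t=\Z\times\Z/2$. As $e_{ts}=2$, the conjecture fails for $K'(A)$. But
$B_H=\N$ for $H=\Z/2$, so the $G$-theory boundary map is onto by Lemma
\ref{lem:G}, and the conjecture holds for $G(A)$.
\end{ex}

\section{Duality}\label{sec:duality}

From now on $S$ is torsion-free. We work in the $\infty$-category of spectra,
and write $D=\Hom(-,\bS)$. A \emph{sheaf} $\cF$ on $S$ is a functor
$s\mapsto\cF_s$ from the poset $S$ to spectra, and its sections over an open
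set $U$ are $\cF(U)=\lim_{s\in U}\cF_s$. Its \emph{costalk} at $s$ is
\[ \cF^s=\fib\bigl(\cF(U_s)\to\cF(U_s\setminus s)\bigr). \]
For a locally closed set $W$, let $\cF\on W$ be the sheaf which agrees with
$\cF$ on $W$ and is zero elsewhere. A spectrum is regarded as a constant
sheaf.

Let $\bK$ be the sheaf of commutative ring spectra with $\bK_s=\bS[B\G_s]$.
This stalk is the $K$-theory of free $\cA_s$--sets, so $\bK(U)$ is the
spectrum called $K^{\mathrm{zar}}(U)$ in \cite[3.2]{HW2}. It is a finite limit
of suspension spectra of tori, and it depends only on the diagram of lattices
$\G_s$.

\begin{defn}\label{def:Phi}
We call $S$ \emph{proper} if the scheme $S_\Z$, glued from the spectra of the
pointed monoid rings $\Z[\cA_s]$, is proper over $\Z$. In this case we put
$\Phi(\cF)=\cF(S)$. If $S$ is affine with closed point $z$, we put
$\Phi(\cF)=\Sigma^{-r_z}\cF^z$.
\end{defn}

The following two theorems are proved in Section \ref{sec:proof}.

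\begin{thm}\label{thm:duality}
Let $S$ be a torsion-free pc monoid scheme which is affine or proper. For the
locally closed sets $W\subseteq S$ there are equivalences
\[ K'(W)\simeq D\,\Phi(\bK\on W), \]
compatible with localization sequences. In particular, $K'(S)\simeq D\bK(S)$
if $S$ is proper, and $K'(S)\simeq\Sigma^{r_z}D(\bK^z)$ if $S$ is affine with
closed point $z$.
\end{thm}

\begin{subrem}
The closest earlier statements known to us are the Kronecker dualities for
complete toric varieties. These identify operational Chow groups (see
\cite{FS}) and operational $K^0$ \cite{AP} with the $\Z$-duals of the
corresponding homology groups. They do not see torsion or higher $K$-groups.
\end{subrem}

Let $M$ be a lattice of rank $n$, and $\Xi$ a fan in $N_\R=\Hom(M,\R)$. The
points of the toric monoid scheme $X(\Xi)$ are the cones of $\Xi$. We have
$\sigma\le\tau$ when $\tau$ is a face of $\sigma$, and
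$\G_\sigma=\sigma^\perp\cap M$. Put $\bT_\sigma=\sigma^\perp/\G_\sigma$ and
\[
\bL=\bigcup\nolimits_{\sigma\in\Xi}\bT_\sigma\times\sigma
\ \subseteq\ (M_\R/M)\times N_\R .
\]
Up to a sign, this is the Lagrangian skeleton of Fang, Liu, Treumann and
Zaslow \cite{FLTZ}, which arises in toric mirror symmetry. A superscript $+$
denotes one-point compactification.

\begin{thm}\label{thm:toric}
For every fan $\Xi$ there is an equivalence
$K'(X(\Xi))\simeq\Sigma^nD(\Sigma^\infty\bL^+)$.
\end{thm}

\begin{app}
For a field $k$, the $K$-theory of coherent sheaves on the toric variety
$X(\Xi)_k$ is $K(k)\wedge K'(X(\Xi))$, by \cite[0.2]{HW2}. As $\bL^+$ is a
finite complex, this is the spectrum of pointed maps from $\bL^+$ to
$\Sigma^nK(k)$. No smoothness or completeness is required. Applied to Bergman
fans, Theorem \ref{thm:toric} describes the $K$-theory spectrum of every
matroid, as defined in \cite[0.1]{HW2}.

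If $X=X(\Xi)$ is smooth and proper, then $\bK(X)\simeq K'(X)$ by
\cite[3.5]{HW2}. So $K'(X)$ is a connective finite spectrum equivalent to its
own dual. Its cohomology therefore vanishes in positive degrees, and it is a
wedge of copies of $\bS$. This recovers the additive part of
\cite[0.3]{HW2}, which is proved there by factoring birational maps.
\end{app}

\begin{ex}
Let $A$ be the monoid of lattice points in a two-dimensional strictly convex
cone, whose primitive edge vectors span a subgroup of index $m$. Then $\bK^z$
is $\Sigma^{-2}$ of the cofiber of the map from a wedge of two circles to the
torus given by these vectors. The top cell of the torus splits off stably, so
$\bK^z\simeq\bS\vee\Sigma^{-1}\bS/m$, where $\bS/m$ is the Moore spectrum.
Hence $K'(A)\simeq\bS\vee\bS/m$. For $m=2$, the group $K'_0(A)$ was found in
\cite[6.3]{CW}.
\end{ex}

The proof of the next result is the weight argument used by Totaro
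\cite{Totaro} for the homology of toric varieties.

\begin{cor}\label{cor:rational}
Let $U$ be open in a monoid scheme as in Theorem \ref{thm:duality}, and
suppose that $r_s+\hgt(s)$ has a constant value $d$ on $U$. Then the spectral
sequence \eqref{eq:ss} for $U$ degenerates rationally at $E_2$, and
\[ K'_i(U)\otimes\Q\cong\bigoplus\nolimits_pH^p(I(U))_i\otimes\Q . \]
\end{cor}

\begin{proof}
Squaring in the groups $\G_s$ is an endomorphism of the sheaf $\bK$. By
Theorem \ref{thm:duality} it acts on the spectral sequence. By Lemma
\ref{lem:sphere} below, the point $s$ contributes $H^{r_s-j}(B\G_s;\Q)$ to
$E_1^{p,q}\otimes\Q$, where $p=\hgt(s)$ and $j=-p-q$. Squaring acts on this
group by $2^{r_s-j}=2^{d+q}$. The differentials after $d_1$ change $q$, so
they vanish rationally. Now apply Proposition \ref{prop:boundary}.
\end{proof}

\section{Proof of duality}\label{sec:proof}

Until the proof of Theorem \ref{thm:toric}, $S$ is as in Theorem
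\ref{thm:duality}. The argument is modelled on Grothendieck duality: we
construct a dualizing sheaf and a trace, and compare costalks.

The functor $\Phi$ is a finite limit, up to a shift. So it preserves colimits
and commutes with smashing with a spectrum. We write $|P|$ for the nerve of a
poset $P$.

\begin{lem}\label{lem:sphere}
For every $s\in S$ we have $\Phi(\bS\on s)\simeq\Sigma^{-r_s}\bS$.
\end{lem}

\begin{proof}
If $Z$ is closed in an open set $U$, then $\bS\on Z(U)=D\Sigma^\infty|Z|_+$.
Apply this to $\{u\in U:u\le s\}$, which is contractible if $s\in U$, and to
$P=\{u\in U:u<s\}$. We find that if $|P|$ is a sphere of dimension $j-1$, then
$\bS\on s(U)\simeq\Sigma^{-j}\bS$. This includes the case $j=0$, where $P$ is
empty.

Suppose that $S$ is affine. The case $s=z$ is immediate. If $s\ne z$, take
$U=S\setminus z$. Then $P=(z,s)$, so $j=r_s-r_z-1$. The stalk of $\bS\on s$ at
$z$ is zero, so its costalk is $\Sigma^{-j-1}\bS$, as required.

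Suppose that $S$ is proper, and take $U=S$. The closure of $s$ is a
cancellative monoid scheme, with the same poset of points as its
normalization. The complex realization of that normalization is a complete
toric variety of dimension $r_s$. So $P$ is opposite to the poset of nonzero
cones of a complete fan in $\R^{r_s}$, and $j=r_s$.
\end{proof}

If $z$ is a closed point of a proper $S$, then $\Z[\G_z]$ is finite over $\Z$.
So $\G_z$ is trivial and $K'(z)=\bS$.

\begin{lem}\label{lem:trace}
If $S$ is proper, there is a map $\tr\colon K'(S)\to\bS$ whose composite with
$K'(z)\to K'(S)$ is an equivalence for every closed point $z$.
\end{lem}

\begin{proof}
For $X$ in $\cM\pc(S)$, put $\chi(X)=\lim_{s\in S}\Sigma^\infty X_s$. The limit
is finite, so $\chi(X)$ is bounded below, and its integral homology is that of
the derived limit of the reduced free abelian groups $\Z[X_s]$. These groups
are the sections of a coherent sheaf on $S_\Z$ over the affine open sets
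$\Spec\Z[\cA_s]$, which are the preimages of the $U_s$ under the continuous
map $S_\Z\to S$. So the derived limit computes the cohomology of that sheaf,
which is finitely generated by properness. Hence $\chi(X)$ is a finite
spectrum.

The functor $\chi$ preserves wedges and takes each sequence
$X\rightarrowtail Y\twoheadrightarrow Y/X$ to a cofiber sequence. It therefore
induces a map of $S_\bullet$-constructions, and a map from $K'(S)$ to the
$K$-theory $K(\bS)$ of finite spectra. B\"okstedt's trace
$K(\bS)\to THH(\bS)=\bS$ is left inverse to the unit map (see \cite{BHM}; the
splitting is due to Waldhausen). Let $\tr$ be the composite. The generator of
$K'_0(z)$ is the sheaf with stalk $\{0,1\}$ at $z$ and $0$ elsewhere. It has
$\chi=\bS$, so $\tr$ sends its class to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Put $\bK'_s=K'(U_s)$. By Construction \ref{con:action}, $\bK'$ is a sheaf of
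$\bK$-modules. The map $K'(U)\to\bK'(U)$ is an equivalence for every open $U$
(compare \cite[3.1]{HW2}). Indeed, this is clear if $U$ is empty or some
$U_s$. Any other $U$ is a union of two smaller open sets, and both sides
satisfy Mayer--Vietoris, the left one by Theorem \ref{thm:loc}.

For a $\bK$-module $\cF$ we have $\Hom_\bK(\bK\on U,\cF)=\cF(U)$. If
$W=U\setminus V$, with $V\subseteq U$ open, then $\bK\on W$ is the cofiber of
$\bK\on V\to\bK\on U$. By Theorem \ref{thm:loc},
\begin{equation}\label{eq:HomK}
\Hom_\bK(\bK\on W,\bK')\simeq K'(W),
\end{equation}
compatibly with localization sequences. Similarly
$\cF^s=\Hom_\bK(\bK\on s,\cF)$. This can be computed on $U_s$, where $\bK$ is
a sheaf of commutative $\bK_s$-algebras. So $\cF^s$ is a $\bK_s$-module, and
the action may be computed in either variable. If $t$ covers $s$, the cofiber
sequence $\bK\on t\to\bK\on{\{s,t\}}\to\bK\on s$ gives a map
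$\cF^t\to\Sigma\cF^s$ which is natural in $\cF$. For $\cF=\bK'$ it induces
$\partial_{ts}$.

As a functor from $\bK$-modules to spectra, $\Phi$ preserves colimits, so it
has a right adjoint. Let $\omega$ be the value of this adjoint on $\bS$. Then
\begin{equation}\label{eq:omega}
\Hom_\bK(\cF,\omega)\simeq D\,\Phi(\cF).
\end{equation}
We have a map $\tr\colon\Phi(\bK')\to\bS$. In the proper case it is given by
Lemma \ref{lem:trace}. In the affine case
$\Phi(\bK')=\Sigma^{-r_z}\bS[B\G_z]$, and we take the collapse of the torus
$B\G_z$ onto its top cell. By \eqref{eq:omega}, $\tr$ corresponds to a module
map $\phi\colon\bK'\to\omega$. In view of \eqref{eq:HomK} and
\eqref{eq:omega}, it suffices to show that $\phi$ is an equivalence. By
induction on height, this can be checked on costalks.

By \eqref{eq:BPQ}, $(\bK')^s$ is a free $\bK_s$-module on a class $g_s$ of
degree $0$. By \eqref{eq:omega} and Lemma \ref{lem:sphere},
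\[
\omega^s=D\bigl(\bK_s\wedge\Phi(\bS\on s)\bigr)\simeq\Sigma^{r_s}D\bK_s
\]
as a $\bK_s$-module. The product pairing from
$\Lambda^k\G_s\otimes\Lambda^{r_s-k}\G_s$ to $\Lambda^{r_s}\G_s$ is perfect.
So the homology of $\omega^s$, like that of $(\bK')^s$, is a free module over
$H_*(\bK_s)=\Lambda^*\G_s$ on one generator of degree $0$. Once generators are
chosen, $\phi^s$ acts on homology, in every degree, as multiplication by a
single integer $n_s$. Both costalks are finite spectra, so we need only show
that $n_s=\pm1$.

Let $z$ be a closed point. Regard $g_z$ as a map $\bK\on z\to\bK'$. Then
$\phi^z(g_z)$ is the element $\tr\circ\,\Phi(g_z)$ of
$\pi_0D\Phi(\bK\on z)$. In the affine case it is the collapse map, and in the
proper case it is a self-equivalence of $\bS$. In both cases its Hurewicz
image generates $H_0(\omega^z)=H^{r_z}(B\G_z)$. Thus $n_z=\pm1$.

Any other point $t$ covers some $s$. By induction on $r_t$, we may assume that
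$n_s=\pm1$. Consider the commutative square of infinite cyclic groups
\[
\begin{array}{ccc}
H_{r_t}\bigl((\bK')^t\bigr)&\xrightarrow{\ n_t\ }&H_{r_t}(\omega^t)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H_{r_s}\bigl((\bK')^s\bigr)&\xrightarrow{\ n_s\ }&H_{r_s}(\omega^s).
\end{array}
\]
The Hurewicz map of $(\bK')^t$ is onto, so the left vertical map is
$\pm\delta_{ts}$ by Proposition \ref{prop:boundary}. By Lemma \ref{lem:delta}
it is an isomorphism. Hence $n_t=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Every fan is a subfan of a complete fan \cite{Rohrer}. So $U=X(\Xi)$ is open
in a proper toric monoid scheme $S$, and $K'(U)\simeq D(\bK\on U(S))$ by
Theorem \ref{thm:duality}. We must identify $\Sigma^n\bK\on U(S)$ with
$\Sigma^\infty\bL^+$.

The spaces $\sigma^+$ are covariant for inclusions of faces, while a sheaf
$\cF$ on $S$ is contravariant. Let $\Psi(\cF)$ be the homotopy coend of
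$\sigma^+\wedge\cF_\sigma$ over the cones of $S$. The diagram
$\sigma\mapsto\sigma^+$ is built from free cells, one for each cone. So when
$\cF$ comes from a diagram of pointed CW complexes, $\Psi(\cF)$ is the
suspension spectrum of the strict coend. For a constant sheaf $E$ we get
$\Psi(E)=N_\R^+\wedge E$. Hence the map from the constant sheaf $\cF(S)$ to
$\cF$ induces a natural map
\[ \theta\colon\Sigma^n\cF(S)\to\Psi(\cF). \]

We claim that $\theta$ is an equivalence. Both sides are exact in $\cF$. Every
sheaf has a finite filtration with quotients of the form $E\on\tau$. By
induction on the size of the closure $Z$ of $\tau$, it therefore suffices to
treat the sheaves $\cF=E\on Z$. In this case $\cF(S)=E$. The map $\theta$ is
the smash product of $E$ with the collapse $N_\R^+\to O^+$, where $O$ is the
union of the relative interiors of the cones containing $\tau$. As the fan of
$S$ is complete, $O$ is open. It is star-shaped about any point in the
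relative interior of $\tau$, so it is homeomorphic to $\R^n$ and the collapse
has degree $\pm1$. This proves the claim.

The tori $\bT_\sigma$ are a functorial model for the spaces $B\G_\sigma$. So
$\Psi(\bK\on U)$ is the suspension spectrum of the coend of the spaces
$\sigma^+\wedge(\bT_\sigma)_+$, for $\sigma\in\Xi$. The fiber of $\bL$ over a
point in the relative interior of $\sigma$ is $\bT_\sigma$. Hence this compact
coend maps bijectively, and so homeomorphically, onto $\bL^+$.
\end{proof}

\begin{thebibliography}{CHWW}

\bibitem[AP]{AP}
D. Anderson and S. Payne,
Operational $K$-theory,
Doc. Math. 20 (2015), 357--399.

\bibitem[BWW]{BWW}
A. Bj\"orner, M. Wachs and V. Welker,
On sequentially Cohen--Macaulay complexes and posets,
Israel J. Math. 169 (2009), 295--316.

\bibitem[BHM]{BHM}
M. B\"okstedt, W.-C. Hsiang and I. Madsen,
The cyclotomic trace and algebraic $K$-theory of spaces,
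Invent. Math. 111 (1993), 465--539.

\bibitem[CW]{CW}
I. Coley and C. Weibel,
Localization, monoid sets and $K$-theory,
arXiv:2109.03193 (2021).

\bibitem[CHWW]{CHWW}
G. Corti\~nas, C. Haesemeyer, M.\,E. Walker and C. Weibel,
The $K$-theory of toric varieties in positive characteristic,
J. Topol. 7 (2014), 247--286.

\bibitem[FLTZ]{FLTZ}
B. Fang, C.-C.\,M. Liu, D. Treumann and E. Zaslow,
A categorification of Morelli's theorem,
Invent. Math. 186 (2011), 79--114.

\bibitem[F]{Franz}
M. Franz,
On the integral cohomology of smooth toric varieties,
arXiv:math/0308253 (2003).

\bibitem[FS]{FS}
W. Fulton and B. Sturmfels,
Intersection theory on toric varieties,
Topology 36 (1997), 335--353.

\bibitem[HW]{HW}
C. Haesemeyer and C. Weibel,
The $K'$-theory of monoid sets,
Proc. Amer. Math. Soc. 149 (2021); arXiv:1909.00297.

\bibitem[HW2]{HW2}
C. Haesemeyer and C. Weibel,
$K$-theory of matroids and monoid schemes,
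arXiv:2609.19497 (2026).

\bibitem[Od]{Oda}
T. Oda,
{\it Convex bodies and algebraic geometry},
Springer, 1988.

\bibitem[Og]{Ogus}
A. Ogus,
{\it Lectures on logarithmic algebraic geometry},
Cambridge University Press, 2018.

\bibitem[R]{Rohrer}
F. Rohrer,
Completions of fans,
J. Geom. 100 (2011), 147--169.

\bibitem[SSZ]{SSZ}
M. Sarazola, B. Shapiro and I. Zakharevich,
$K$-theory of finite monoid sets,
arXiv:2611.05265 (2026).

\bibitem[S]{Stanley}
R. Stanley,
{\it Combinatorics and commutative algebra}, second edition,
Birkh\"auser, 1996.

\bibitem[T]{Totaro}
B. Totaro,
Chow groups, Chow cohomology, and linear varieties,
Forum Math. Sigma 2 (2014), e17.

\end{thebibliography}
\end{document}
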